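\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\spp}{\mathfrak{sp}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\act}{\mathsf a}
\newcommand{\coa}{\mathsf d}
\newcommand{\alg}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sch}{sch}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\ADO}{ADO}

\title{State sums for all super quantum link invariants}
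\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Robert and Wagner gave a state sum for planar MOY graphs colored by exterior powers of the standard representation of $U_q(\gl_{N|M})$. We give a state sum for knotted MOY graphs colored by any connected graded bialgebra in any abelian braided pivotal category. It involves the bialgebra only through its Hilbert series. We deduce finite state sums with monomial weights for the link invariants of $\gl_{N|M}$, $\osp_{N|2M}$ and the exceptional Lie superalgebras, for all finite-dimensional weight modules, renormalized invariants included. As an application, the invariants of $\osp_{2|2n}$ specialize to the ADO and Kashaev invariants of orders $n+1$ and $2n+1$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A quantum link invariant is defined by linear algebra, but it is often best understood through a model from which the linear algebra has disappeared. The Kauffman bracket \cite{Ka} is such a model for the Jones polynomial. Murakami, Ohtsuki and Yamada \cite{MOY} found one for the exterior powers of the standard representation of $U_q(\gl_N)$, by way of trivalent graphs. Robert and Wagner \cite[Theorem 2.11]{RW} extended it to $U_q(\gl_{N|M})$. They also treated one family of renormalized invariants, that of the $N$th exterior power for $\gl_{N|1}$, and related it to the Kashaev invariants.

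These models use the fact that the weight spaces of exterior powers are lines. For other superalgebras and other modules, the usual state sums are written with the matrix coefficients of an $R$-matrix, and these have to be computed first. See \cite{DW} for the Links--Gould invariants and \cite{Na} for semisimple Lie algebras.

This paper removes the restrictions on the superalgebra, on the modules and on planarity. The merge and split maps of MOY calculus make the quantum exterior algebra a connected graded bialgebra in a braided category, and we show that this structure alone produces a state sum. For any such bialgebra $H$, in any abelian braided pivotal category $\cC$, Theorem~\ref{thm:graphs} computes the value of a knotted MOY graph from the classes of the graded pieces of $H$ in the Grothendieck ring of $\cC$. The product and the coproduct do not appear in the answer. Theorem~\ref{thm:links} does the same for links colored by Yetter--Drinfeld modules over $H$.

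For a quantum supergroup one may take for $\cC$ the modules over any Levi subalgebra. The Cartan subalgebra gives a finite sum
\[
\sum_\sigma \pm\Big(\prod_\gamma n_\gamma\Big)\,
q^{\sum_x \sgn(x)(\mu_x,\mu'_x)-\sum_\gamma\rot(\gamma)(2\rho,\mu_\gamma)} .
\]
A state $\sigma$ is a system of curves $\gamma$, carrying weights $\mu_\gamma$, drawn along the given diagram, and $x$ runs over their crossings. The integers $n_\gamma$ are read from the Weyl superdenominator and the supercharacters of the colors (Theorem~\ref{thm:super}). A marked version computes the renormalized invariants (Theorem~\ref{thm:marked}), among them the Links--Gould invariants of $\gl_{N|M}$ for all $N$ and $M$.

Larger Levi subalgebras allow one to compare different invariants. We use one of type $\gl_{1|1}$ to extend to all types and all modules the fact that the invariants of \cite{RW} depend only on $N-M$. We use the even part of $\osp_{2|2n}$ to prove an orthosymplectic, multivariable counterpart of the theorem of \cite{RW} on Kashaev invariants (Theorem~\ref{thm:ado}).

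Several ingredients have precedents. Aguiar and Lauve \cite{AL} showed that the traces of the convolution powers of the identity of a connected graded Hopf algebra depend only on its Hilbert series, and Corollary~\ref{cor:rigid} is a statement of this kind for all closed diagrams. For $\sll_2$, curves which jump at crossings occur in the work of Lin--Wang \cite{LW} and Garoufalidis--Loebl \cite{GL}, and Park \cite{Pa} counts flow loops with linking weights. Rozansky \cite{Ro} resolved the colors of a state sum by Verma modules. The $R$-matrices of our induced modules are of the type studied by Garoufalidis and Kashaev \cite{GK}.

The generality has a cost. Our sums contain cancellations, and for planar graphs colored by exterior powers the sum of \cite{RW} is much shorter. We make no claim about categorification.

\subsection*{Outline of the paper}
\begin{itemize}
\item Section~\ref{sec:id} collects identities on traces and braided bialgebras.
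\item Section~\ref{sec:graphs} proves the state sum for knotted MOY graphs.
\item Section~\ref{sec:links} proves the state sum for links and specializes it to quantum supergroups.
\item Section~\ref{sec:nss} treats renormalized invariants and the relation with ADO and Kashaev invariants.
\item Appendix~\ref{sec:app} fixes conventions and states the facts about quantum supergroups that we use.
\end{itemize}

\section{Some identities in braided categories}\label{sec:id}

Throughout, $\Bbbk$ is a field and $\cC$ is a $\Bbbk$-linear abelian braided pivotal category with $\End(\mathbf 1)=\Bbbk$. It need not be semi-simple or spherical. Its tensor product is exact and its Grothendieck ring $K(\cC)$ is commutative.

Diagrams are read from bottom to top. The braiding $c_{X,Y}$ is the positive crossing of two upward strands, with $X$ over $Y$. An oriented diagram in the plane, with strands colored by objects and coupons by morphisms, has a value $\alg{\bullet}$. This value is invariant under planar isotopy, the second and third Reidemeister moves, and the sliding of coupons past crossings. Our diagrams are either closed or have one open strand, which runs from the bottom to the top.

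\begin{lem}\label{lem:add}
Let $\mathcal A$ be an abelian category, and consider a diagram which depends on an object $V$ of $\mathcal A$ as follows. One closed strand passes once through each of a number of coupons which are natural in $V$. Its arcs are colored by the images of $V$ under exact functors $\mathcal A\to\cC$. Nothing else depends on $V$. Then the value of the diagram is additive on short exact sequences in $\mathcal A$.
\end{lem}

\begin{proof}
Choose an arc of the strand, with color $X$, and pull a finger out of its left side, over the rest of the diagram, to the far right. The value becomes the right partial trace of some $f_V\in\End(Y\otimes X)$. Here $Y$ is the color at the ends of the open strand, or $\mathbf 1$ if there is none. A morphism of $\mathcal A$ can be pushed from one end of the cut strand to the other, so $f_V$ is natural in $V$.

An exact sequence $0\to V'\to V\to V''\to0$ gives an exact sequence $0\to X'\to X\to X''\to0$. The kernel of $X\otimes X^*\to X''\otimes (X')^*$ is
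\[
B=X'\otimes X^*+X\otimes (X'')^*.
\]
By naturality, the mate $Y\to Y\otimes X\otimes X^*$ of $f_V$ lands in $Y\otimes B$, and the canonical maps from $B$ to $X'\otimes (X')^*$ and to $X''\otimes (X'')^*$ send it to the mates of $f_{V'}$ and $f_{V''}$. On $B$, the evaluation map of $X$ is the sum of those of $X'$ and $X''$, as one sees on each of the two summands. This proves the lemma.
\end{proof}

In particular, the closed components of a link diagram may be colored by elements of $K(\cC)$, and the value is additive in each color.

To realize negative classes by objects, let $\cC^\pm$ be the tensor product of $\cC$ with the category of finite-dimensional super vector spaces. Its objects are pairs $X=(X_{\bar0},X_{\bar1})$, its braiding has the Koszul sign, and $\cC$ is its even part. Put $[X]=[X_{\bar0}]-[X_{\bar1}]\in K(\cC)$. This is multiplicative, and every element of $K(\cC)$ has this form. Super vector spaces form a symmetric category with trivial twist, in which the odd line has dimension $-1$. Hence coloring a closed component of a link diagram by $X$ gives the same value as coloring it by $[X]$.

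\begin{dfn}\label{dfn:bialg}
A \emph{graded object} is a sequence $X=(X_n)_{n\ge0}$ of objects. Its \emph{Hilbert series} is $[X]=\sum_n[X_n]t^n\in K(\cC)[[t]]$. A \emph{connected bialgebra} is a graded braided bialgebra $H$ with $H_0=\mathbf 1$. Its \emph{letters} are the classes $w_n\in K(\cC)$ defined by
\[
1-\sum_{n\ge1}w_nt^n=[H]^{-1}.
\]
\end{dfn}

Write $m_{a,b}\colon H_a\otimes H_b\to H_{a+b}$ and $\Delta_{a,b}\colon H_{a+b}\to H_a\otimes H_b$ for the components of the product and the coproduct. They are identities if $a=0$ or $b=0$. The bialgebra axiom reads
\begin{equation}\label{eq:bialg}
\Delta_{a',b'}\,m_{a,b}=\sum (m_{x,z}\otimes m_{y,u})(1\otimes c_{H_y,H_z}\otimes1)(\Delta_{x,y}\otimes\Delta_{z,u}),
\end{equation}
where the sum is over $x,y,z,u\ge0$ with $x+y=a$, $z+u=b$, $x+z=a'$ and $y+u=b'$. A connected bialgebra has an invertible antipode $S$. In degree $n\ge1$ it is determined by
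\begin{equation}\label{eq:antipode}
\begin{aligned}
S_n&=-1-\sum_{0<j<n}m_{j,n-j}(S_j\otimes1)\Delta_{j,n-j},\\
S_n^{-1}&=-1-\sum_{0<j<n}m_{n-j,j}\,c^{-1}_{H_{n-j},H_j}(1\otimes S_{n-j}^{-1})\Delta_{j,n-j}.
\end{aligned}
\end{equation}

A \emph{permutation braid} is a positive braid in which any two strands cross at most once. Let $(I_1,\dots,I_k)$ be an ordered partition of a set of parallel strands, with empty parts allowed. Its \emph{sorting braid} is the permutation braid which arranges the parts from left to right and keeps the order inside each part. The \emph{half twist} is the permutation braid which reverses the order of the strands.

\begin{lem}\label{lem:free}
Let $H$ be a connected bialgebra in $\cC$. Choose a graded object $W$ of $\cC^\pm$ with $W_0=0$ and $[W_n]=w_n$ for $n\ge1$. Then $T=\bigoplus_{r\ge0}W^{\otimes r}$ is a connected bialgebra in $\cC^\pm$ with $[T]=[H]$, whose product is concatenation. On $W^{\otimes r}$, the iterated coproduct $T\to T^{\otimes k}$ is the sum of the sorting braids of all ordered partitions into $k$ parts, and $S$ is $(-1)^r$ times the half twist.
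\end{lem}

\begin{proof}
This is the braided tensor algebra with $W$ primitive. Its Hilbert series is $\sum_r[W]^r=(1-[W])^{-1}=[H]$. The formulas follow by induction on $r$, from \eqref{eq:bialg} and from $Sm=mc(S\otimes S)$.
\end{proof}

\section{States of MOY graphs}\label{sec:graphs}

Fix a connected bialgebra $H$ in $\cC$.

\begin{dfn}
A \emph{knotted MOY graph} $\Gamma$ is a diagram in the plane, with crossings allowed, of a finite oriented trivalent graph, possibly with circle components. Each edge $e$ has a label $\ell(e)\ge1$. Each vertex is a \emph{merge}, where edges labeled $a$ (left) and $b$ (right) enter and an edge labeled $a+b$ leaves, or a \emph{split}, where an edge labeled $a+b$ enters and edges labeled $a$ and $b$ leave. Edges labeled $0$ are erased whenever they arise. Put
\[
\kappa(\Gamma)=\sum_{\text{splits}}ab .
\]
The \emph{algebraic evaluation} $\alg{\Gamma}_H$ is the value obtained by coloring each edge $e$ by $H_{\ell(e)}$, the merges by $m_{a,b}$ and the splits by $\Delta_{a,b}$.
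\end{dfn}

\begin{dfn}\label{dfn:graphstate}
A \emph{state} $\sigma$ of $\Gamma$ consists of three choices.
\begin{enumerate}
\item A number $r_e\ge1$ of parallel strands on each edge $e$, additive at the vertices.
\item At each split, a partition $(I_1,I_2)$ of the incoming strands, such that $\#I_1$ is the number of strands on the left outgoing edge. Joining the strands by the sorting braids at the splits, and without crossings at the merges, gives a link diagram $\Gamma_\sigma$.
\item A positive integer, its \emph{degree}, on each component of $\Gamma_\sigma$, such that the degrees of the $r_e$ strands along each edge $e$ add up to $\ell(e)$.
\end{enumerate}
There are finitely many states. Color each component of degree $n$ by $w_n$. The \emph{combinatorial evaluation} of $\Gamma$ is
\[
\langle\Gamma\rangle_H=\sum_\sigma\alg{\Gamma_\sigma}.
\]
\end{dfn}

\begin{thm}\label{thm:graphs}
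For every connected bialgebra $H$ in $\cC$ and every knotted MOY graph $\Gamma$,
\[
\alg{\Gamma}_H=\langle\Gamma\rangle_H .
\]
In particular, $\alg{\Gamma}_H$ depends on $H$ only through its Hilbert series.
\end{thm}

We prove the second assertion first, in the generality needed later. A \emph{network} is a knotted MOY graph with two optional additions. Its edges may carry dots, which stand for $S$ or $S^{-1}$. It may also be tangled with extra strands without vertices, called \emph{cores}, which are colored by fixed objects of $\cC$. One core may be open.

\begin{lem}\label{lem:split}
For every network $\Gamma$ there are finitely many signs $\epsilon_j$ and networks $L_j$ without vertices or dots such that
\[
\alg{\Gamma}_H=\sum_j\epsilon_j\alg{L_j}_H
\]
for every connected bialgebra $H$ in $\cC^\pm$.
\end{lem}

\begin{proof}
Repeated use of \eqref{eq:antipode} removes the dots. We then argue by induction on $\kappa(\Gamma)$. Counting heads and tails of edges shows that there are as many merges as splits. So if $\kappa(\Gamma)=0$, there are no vertices.

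Otherwise, choose a merge whose outgoing edge has the largest possible label. This edge cannot end at a merge, because that merge would have a larger outgoing label. So it ends at a split. Slide the merge along the edge until it is next to the split, which replaces the edge by two parallel edges. By naturality the value is unchanged, and so is $\kappa$. Now apply \eqref{eq:bialg}. In the term indexed by $(x,y,z,u)$, the contribution $a'b'$ of the split to $\kappa$ is replaced by $xy+zu$, and
\[
a'b'-(xy+zu)=(x+z)(y+u)-xy-zu=xu+yz .
\]
If this were zero, one of $x,u$ and one of $y,z$ would vanish. The four possibilities give $a=0$, $a'=0$, $b'=0$ or $b=0$, and all are excluded. Thus $\kappa$ decreases in every term. None of the choices made depends on $H$.
\end{proof}

\begin{cor}\label{cor:rigid}
Two connected bialgebras in $\cC^\pm$ with the same Hilbert series give the same value to every network.
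\end{cor}

\begin{proof}
Apart from its cores, $L_j$ consists of closed components colored by objects $H_n$. By Section~\ref{sec:id}, only the classes $[H_n]$ matter.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
By Corollary~\ref{cor:rigid}, we may replace $H$ by the bialgebra $T$ of Lemma~\ref{lem:free}. On each edge, decompose
\[
T_{\ell(e)}=\bigoplus_{r\ge1}\ \bigoplus_{n_1+\dots+n_r=\ell(e)}W_{n_1}\otimes\dots\otimes W_{n_r},
\]
and draw each summand as $r$ parallel strands. A merge is then a juxtaposition, and a split is a sum of sorting braids. A term can be nonzero only if the numbers of strands match at the vertices and the indices $n_j$ are constant along each resulting closed curve. These terms are the states. In each of them, a component colored by $W_n$ may be recolored by $[W_n]=w_n$.
\end{proof}

\begin{exa}\label{exa:nichols}
Let $V$ be a finite-dimensional weight module over a quantum supergroup $U_q(\g)$, and let $z\in\Bbbk^\times$. Take for $\cC$ the finite-dimensional weight modules with an extra $\ZZ$-grading, and multiply the braiding of degrees $a$ and $b$ by $z^{ab}$. Place $V$ in degree $1$. Its Nichols algebra $H$, in which $H_n$ is the image of the sum of all permutation braids on $V^{\otimes n}$, is a connected bialgebra. So each triple $(\g,V,z)$ defines an evaluation of knotted MOY graphs to which Theorem~\ref{thm:graphs} applies.

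For the standard module of $\gl_{N|M}$ and $z=-q^{-1}$, one gets the quantum exterior algebra. Here $m_{a,b}\Delta_{a,b}$ is $q^{-ab}$ times the symmetric quantum binomial. For planar $\Gamma$, the evaluation studied in \cite{RW} is therefore $q^{\kappa(\Gamma)}\alg{\Gamma}_H$. When $(N|M)=(0|1)$, the only nonzero letter is $w_1$. A state is then a choice of a subset at each split, each crossing contributes $q^{-2}$, and the sum over states is the expansion of the binomial weight $b(\Gamma)$ of \cite{RW}, up to a global sign and the factor $q^{-\kappa(\Gamma)}$.
\end{exa}

\section{Link invariants}\label{sec:links}

We first recall some standard constructions; see \cite{Be}, and \cite{GK} for a diagrammatic account. A \emph{Yetter--Drinfeld module} over $H$ is a graded object $V$ with an action $\act\colon H\otimes V\to V$ and a coaction $\coa\colon V\to H\otimes V$, both of degree zero, such that
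\begin{equation}\label{eq:YD}
\coa\,\act=(m\otimes1)(1\otimes c_{V,H})(\phi\otimes S)(1\otimes c_{H,V})(\Delta\otimes1),
\end{equation}
where $\phi=(m\otimes\act)(1\otimes c_{H,H}\otimes1)(\Delta\otimes\coa)$. These modules form an abelian category, with kernels and cokernels computed in each degree. It is braided by
\begin{equation}\label{eq:Psi}
\begin{aligned}
\Psi_{V,V'}&=(\act\otimes1)(1\otimes c_{V,V'})(\coa\otimes1),\\
\Psi_{V,V'}^{-1}&=c_{V,V'}^{-1}(\act\,c_{H,V'}^{-1}\otimes1)(1\otimes S^{-1}\otimes1)(1\otimes\coa).
\end{aligned}
\end{equation}

An object $X$ of $\cC$, placed in degree $n$, gives the \emph{induced module} $M_n(X)=H\otimes X$. Its action is left multiplication. Its coaction is obtained from \eqref{eq:YD} by letting $H$ coact trivially on $X$:
\begin{equation}\label{eq:induced}
\coa=(m\otimes1\otimes1)(1\otimes c_{H\otimes X,H})(1\otimes1\otimes1\otimes S)(1\otimes1\otimes c_{H,X})(\Delta^{(2)}\otimes1).
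\end{equation}
Here $\Delta^{(2)}\colon H\to H^{\otimes3}$ is the iterated coproduct. The functor $M_n$ is exact. If $V$ vanishes in degrees below $n$, its coaction is trivial on $V_n$ for degree reasons. By \eqref{eq:YD}, the action then gives a morphism of Yetter--Drinfeld modules
\begin{equation}\label{eq:cover}
M_n(V_n)\longrightarrow V,
\end{equation}
which is an isomorphism in degrees at most $n$.

Let $D$ be an oriented link diagram with $p$ components. Its \emph{edges} are the arcs between consecutive crossings, and its components without crossings. Let $V_1,\dots,V_p$ be Yetter--Drinfeld modules, and suppose that $V_i$ vanishes in degrees above $h_i$. Color the $i$th component by $\bigoplus_nV_{i,n}$ and replace the crossings by the coupons $\Psi^{\pm1}$. Denote by $P(D)$ the value of this diagram in $\cC$. For modules over a quantum supergroup, it is the Reshetikhin--Turaev invariant of $D$ with the blackboard framing (Appendix~\ref{sec:app}).

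For any Yetter--Drinfeld module $V$, define $\nu_n(V)\in K(\cC)$ by
\[
\sum_{n\ge0}\nu_n(V)t^n=[V]\,[H]^{-1}.
\]

\begin{dfn}\label{dfn:linkstate}
A \emph{state} $\sigma$ of $D$ consists of three choices.
\begin{enumerate}
\item A number $r_e\ge0$ of strands drawn parallel to each edge $e$, on its left. The edge itself is called the \emph{core}. Together with these strands it forms the \emph{bunch} of $e$.
\item At each crossing, a partition $(I_1,I_2,I_3)$ of the $r_e$ strands of the incoming upper edge $e$. Turn the crossing so that both edges point upward, and replace it by the following braid.
\begin{itemize}
\item Apply the sorting braid of $(I_1,I_2,I_3)$.
\item Pass $I_3$ to the right over the core, give it a half twist, and bring it back under the core and under $I_2$. Call $J$ the block now formed by $I_1$ and $I_3$.
\item If the crossing is positive, pass $I_2$ and the core over the lower bunch. The block $J$ joins the lower bunch on its left.
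\item If the crossing is negative, give $J$ an inverse half twist and pass it over the lower bunch, which it joins on the left. Then pass $I_2$ and the core over the enlarged lower bunch.
\end{itemize}
The numbers of outgoing strands must agree with (1). The result is a link diagram $D_\sigma$, made of $p$ cores and of other components, called \emph{loops}.
\item A \emph{degree} on each component of $D_\sigma$, which is a non-negative integer for cores and a positive integer for loops. On each edge of the $i$th component of $D$, the degrees of the $r_e+1$ members of the bunch must add up to at most $h_i$.
\end{enumerate}
There are finitely many states. Color a loop of degree $n$ by $w_n$, and color the $i$th core by $\nu_n(V_i)$ if its degree is $n$. Put
\[
\sgn(\sigma)=\prod_{\text{positive crossings of }D}(-1)^{\#I_3}\prod_{\text{negative crossings of }D}(-1)^{\#I_1}.
\]
\end{dfn}

\begin{thm}\label{thm:links}
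For all $\cC$, $H$, $V_1,\dots,V_p$ and $D$ as above,
\[
P(D)=\sum_\sigma\sgn(\sigma)\alg{D_\sigma}.
\]
In particular, $P(D)$ depends on $H$ and the $V_i$ only through their Hilbert series.
\end{thm}

Let $\ell$ be a function from the edges of $D$ to $\ZZ_{\ge0}$. Define $P_\ell(V_1,\dots,V_p)$ like $P(D)$, but color an edge $e$ of the $i$th component by $V_{i,\ell(e)}$ alone, and use the corresponding components of $\Psi^{\pm1}$. This makes sense for all Yetter--Drinfeld modules, bounded or not. For the given modules,
\begin{equation}\label{eq:levels}
P(D)=\sum_\ell P_\ell(V_1,\dots,V_p),
\end{equation}
where the sum is over the functions with $\ell\le h_i$ on the $i$th component.

\begin{lem}\label{lem:resolve}
Fix $\ell$ and all the modules but one, and let $Z(V)$ be $P_\ell$ as a function of the remaining module. There are additive maps $z_n$ on $K(\cC)$ with $z_n([X])=Z(M_n(X))$. They vanish for large $n$, and
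\[
Z(V)=\sum_n z_n(\nu_n(V)).
\]
\end{lem}

\begin{proof}
By \eqref{eq:Psi}, each nonzero component of $\Psi^{\pm1}$ is a diagram with a coaction on the upper strand and an action on the lower strand. They are joined by a strand colored $H_j$, where $j$ is determined by $\ell$. So Lemma~\ref{lem:add} applies and $Z$ is additive. As $M_n$ is exact, $z_n$ is well defined. Let $e$ be an edge of the component colored by $V$. Then $Z(V)=0$ whenever $V_{\ell(e)}=0$, and therefore $z_n=0$ for $n>\ell(e)$.

The function $Z'(V)=Z(V)-\sum_nz_n(\nu_n(V))$ is additive. It vanishes on induced modules, since $[M_n(X)]=t^n[X][H]$. We show by descending induction on $n$ that $Z'(V)=0$ if $V$ vanishes in degrees below $n$. For $n>\ell(e)$, every term of $Z'(V)$ is zero. For smaller $n$, the kernel $A$ and the cokernel $B$ of \eqref{eq:cover} vanish in degrees below $n+1$. Hence
\[
Z'(V)=Z'(M_n(V_n))-Z'(A)+Z'(B)=0.\qedhere
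\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:links}]
Fix $\ell$, integers $n_i\ge0$ and objects $X_i$ of $\cC$. We first compute
\[
P_\ell(M_{n_1}(X_1),\dots,M_{n_p}(X_p)).
\]
An edge $e$ of the $i$th component is colored by $H_{\ell(e)-n_i}\otimes X_i$, which is zero if $\ell(e)<n_i$. Draw it as an edge labeled $\ell(e)-n_i$, with a core colored $X_i$ on its right. Substitute \eqref{eq:induced} in \eqref{eq:Psi}, and at each crossing sum over the degrees of the three outputs of $\Delta^{(2)}$. This writes our quantity as a finite sum of values of networks, and these networks do not depend on $H$. By Corollary~\ref{cor:rigid}, we may evaluate them with the bialgebra $T$ of Lemma~\ref{lem:free}.

For $T$, the map $\Delta^{(2)}$ is the sum of the sorting braids of all partitions $(I_1,I_2,I_3)$. The remaining factors of \eqref{eq:induced} perform the second step of Definition~\ref{dfn:linkstate}(2), with the sign $(-1)^{\#I_3}$. The two formulas \eqref{eq:Psi} perform the last step, for positive and negative crossings respectively. At a negative crossing, $S^{-1}$ contributes a further sign $(-1)^{\#I_1+\#I_3}$. Decomposing $T$ on each edge as in the proof of Theorem~\ref{thm:graphs}, we obtain the sum of $\sgn(\sigma)\alg{D_\sigma}$ over the states in which the $i$th core has degree $n_i$ and the bunch of each edge $e$ has total degree $\ell(e)$, with the $i$th core colored by $X_i$.

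Now apply Lemma~\ref{lem:resolve} to each component in turn. It shows that $P_\ell(V_1,\dots,V_p)$ is obtained from this expression by replacing $X_i$ by $\nu_{n_i}(V_i)$ and summing over the $n_i$. Summing over $\ell$ as in \eqref{eq:levels} finishes the proof.
\end{proof}

We now specialize to quantum supergroups. Let $\g$ be $\gl_{N|M}$, $\osp_{N|2M}$, $D(2,1;a)$, $F(4)$, $G(3)$ or a reductive Lie algebra. With the notation of Appendix~\ref{sec:app}, its Weyl superdenominator is
\[
\Pi=\frac{\prod_{\beta\in\Phi^+_{\bar0}}(1-e^{-\beta})}{\prod_{\beta\in\Phi^+_{\bar1}}(1-e^{-\beta})},
\]
expanded in powers of the $e^{-\beta}$. Let $V_1,\dots,V_p$ be nonzero finite-dimensional weight modules over $U_q(\g)$. They need not be simple or typical. After passing to direct summands, we assume that the weights of each $V_i$ are congruent modulo the root lattice. Choose a weight $\lambda_i$ of $V_i$ of greatest height, and let $h_i$ be the largest height of $\lambda_i-\mu$ for $\mu$ a weight of $V_i$. Define integers $w(\mu)$ and $\nu_i(\mu)$ by
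\[
1-\Pi=\sum_\mu w(\mu)e^\mu,\qquad \Pi\cdot\sch V_i=\sum_\mu\nu_i(\mu)e^\mu .
\]

\begin{dfn}
A \emph{$\g$-state} of $D$ consists of the choices (1) and (2) of Definition~\ref{dfn:linkstate}, and of a weight $\mu_\gamma$ on each component $\gamma$ of $D_\sigma$. Write $\mu_i$ for the weight of the $i$th core. We require $w(\mu_\gamma)\ne0$ for every loop and $\nu_i(\mu_i)\ne0$ for every core. If $\mu$ is the total weight of the bunch of an edge of the $i$th component, we also require that $\lambda_i-\mu$ have height at most $h_i$. Put
\[
E(\sigma)=\sum_{x}\sgn(x)(\mu_x,\mu'_x)-\sum_\gamma\rot(\gamma)(2\rho,\mu_\gamma).
\]
Here $x$ runs over the crossings of $D_\sigma$, the weights of the two strands at $x$ are $\mu_x$ and $\mu'_x$, and $\rot$ is the rotation number, counted counterclockwise.
\end{dfn}

\begin{thm}\label{thm:super}
There are finitely many $\g$-states, and the Reshetikhin--Turaev invariant of $D$ colored by $V_1,\dots,V_p$ is
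\[
P_\g(D)=\sum_\sigma\sgn(\sigma)\,q^{E(\sigma)}\prod_{i=1}^p\nu_i(\mu_i)\prod_{\gamma\ \mathrm{loop}}w(\mu_\gamma).
\]
\end{thm}

\begin{proof}
Use Proposition~\ref{prop:dict} with $J=\emptyset$. Then $\cC$ is the category of super vector spaces graded by weights, and $H=U_q^-$ is graded by height and has supercharacter $\Pi^{-1}$. Give the weight $\mu$ of $V_i$ a degree equal to the height of $\lambda_i-\mu$. Every object of $\cC$ is a sum of lines. A link diagram colored by lines of weights $\mu_\gamma$ has value $q^{E}$, with $E$ as above, times $-1$ for each odd closed component. So a class in $K(\cC)$ enters only through its supercharacter. The supercharacters of $w_n$ and $\nu_n(V_i)$ are the parts of degree $n$ of $1-\Pi$ and $\Pi\cdot\sch V_i$, and these have finitely many terms. Expanding them in Theorem~\ref{thm:links} gives the result.
\end{proof}

\begin{cor}
For every triple $(\g,V,z)$ as in Example~\ref{exa:nichols}, the evaluation of a knotted MOY graph is a finite state sum of monomials in $z$ and in powers of $q$. The coefficients are integers, computed from $\Pi$ and from the supercharacters of the $H_n$.
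\end{cor}

\begin{proof}
In Theorem~\ref{thm:graphs}, each $\alg{\Gamma_\sigma}$ is a power of $z$ times $P_\g(\Gamma_\sigma)$, with colors which are differences of classes of finite-dimensional modules. Apply Theorem~\ref{thm:super}.
\end{proof}

Suppose that $\alpha$ is an odd simple root with $(\alpha,\alpha)=0$. The roots other than $\pm\alpha$ which are orthogonal to $\alpha$ form the root system of a superalgebra $\g'$ with space of weights $\alpha^\perp/\CC\alpha$. This is the Duflo--Serganova reduction \cite{DS}. It takes $\gl_{N|M}$ to $\gl_{N-1|M-1}$, $\osp_{N|2M}$ to $\osp_{N-2|2M-2}$, $F(4)$ to $\sll_3$ and $G(3)$ to $\sll_2$. The next statement is the counterpart for links of that reduction. For $\gl_{N|M}$ and colors given by partitions, it is the dependence on $N-M$ proved in \cite{QS} and, for exterior powers, in \cite{RW}.

\begin{prop}
Let $V_i$ and $V_i'$ be modules as above over $U_q(\g)$ and $U_q(\g')$. If $\sch V_i'$ is obtained from $\sch V_i$ by reducing the weights modulo $\CC\alpha$, then $P_\g(D)=P_{\g'}(D)$.
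\end{prop}

\begin{proof}
Apply Theorem~\ref{thm:links} to $\g$, using Proposition~\ref{prop:dict} with $J=\{\alpha\}$. The simple objects of $\cC_J$ are the lines with weight in $\alpha^\perp$, and two-dimensional modules with supercharacter $\pm e^\mu(1-e^{-\alpha})$. The latter have quantum dimension zero, because $(\rho,\alpha)=0$. So they annihilate any closed link diagram in which they occur. Their supercharacters also vanish modulo $\alpha$. A diagram colored by lines has value $\pm q^E$, and $E$ depends only on the weights modulo $\alpha$. Thus a link diagram is evaluated in $\cC_J$ by reducing the supercharacters modulo $\alpha$ and using the rule in the proof of Theorem~\ref{thm:super}.

The positive roots not orthogonal to $\alpha$ fall into pairs $\beta,\beta+\alpha$ of opposite parity. Modulo $\alpha$, the two members of a pair cancel both in $\sch H^J$ and in $\rho$. What remains is the supercharacter of $U_q^-(\g')$ and the Weyl vector of $\g'$. Grade $U_q^-(\g')$, $V_i$ and $V_i'$ by counting simple roots other than $\alpha$, with a common shift and a common bound $h_i$ for $V_i$ and $V'_i$. The state sums for $\g$ and $\g'$ then agree term by term.
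\end{proof}

\section{Non semi-simple invariants}\label{sec:nss}

If a simple color has quantum dimension zero, the invariant of a closed diagram vanishes, and one cuts a component open instead. Let $D_\star$ be a diagram of a $(1,1)$-tangle, whose first component is open and runs from the bottom to the top. In the setting of Theorem~\ref{thm:links}, it defines a degree-preserving endomorphism of $V_1$. Let $Q(D_\star)\in\End(V_{1,0})$ be its part of degree zero.

\begin{dfn}
A \emph{marked state} of $D_\star$ is a state as in Definition~\ref{dfn:linkstate} in which $r_e=0$ on the external edges and the open core has degree $0$. The open core is colored by the object $V_{1,0}$.
\end{dfn}

\begin{thm}\label{thm:marked}
One has $Q(D_\star)=\sum_\sigma\sgn(\sigma)\alg{D_\sigma}$, where the sum is over the marked states.

In particular, in the setting of Theorem~\ref{thm:super}, let $V_1$ be a highest weight module with highest weight $\lambda_1$. Then $D_\star$ acts on $V_1$ by the scalar
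\[
Q_\g(D_\star)=\sum_\sigma\sgn(\sigma)\,q^{E(\sigma)}\prod_{i=2}^p\nu_i(\mu_i)\prod_{\gamma\ \mathrm{loop}}w(\mu_\gamma),
\]
where the sum is over the $\g$-states with $\mu_1=\lambda_1$ and with $r_e=0$ on the external edges.
\end{thm}

\begin{proof}
Decompose $Q(D_\star)$ as in \eqref{eq:levels}, with $\ell=0$ on the external edges. In each term, the morphism $M_0(V_{1,0})\to V_1$ of \eqref{eq:cover} can be pushed along the open component from one end to the other. It is the identity in degree zero, so replacing $V_1$ by $M_0(V_{1,0})$ does not change the term. Lemma~\ref{lem:add} allows an open strand, so Lemma~\ref{lem:resolve} holds for the closed components, with values in $\End(V_{1,0})$. Corollary~\ref{cor:rigid} allows an open core. The proof of Theorem~\ref{thm:links} now gives the first assertion. For the second, $V_{1,0}$ is the highest weight line, which generates $V_1$, and one expands the sum as in Theorem~\ref{thm:super}.
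\end{proof}

\begin{exa}
Take $\g=\gl_{1|1}$, with positive root $\alpha$, and a two-dimensional module of highest weight $\lambda$. Then $h_1=1$, $w(-\alpha)=-1$ and $2\rho=-\alpha$. Let $D_\star$ be a negative crossing whose two right ends are joined. There are three marked states. The one without loops contributes $\theta=q^{-(\lambda,\lambda)+(2\rho,\lambda)}$. A loop through $I_1$ contributes $\theta q^{2(\lambda,\alpha)}$, and a loop through $I_3$ contributes $-\theta$. The sum is $q^{-(\lambda,\lambda+2\rho)}$, the inverse of the twist.
\end{exa}

\begin{rmk}
Whenever $V_1$ has a modified dimension, the product of that dimension with $Q_\g(D_\star)$ is the renormalized invariant of the closure of $D_\star$. For its independence of the component which is cut, we rely on \cite{GP1,GPT}.

For a Kac module of $\gl_{N|M}$ with highest weight $\lambda$,
\[
\Pi\cdot\sch V=\sum_{\tau\in S_N\times S_M}\sgn(\tau)\,e^{\tau(\lambda+\rho)-\rho}.
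\]
Adding to $\lambda$ a complex multiple of a weight fixed by $S_N\times S_M$ only shifts the weight of the corresponding core. So a single finite sum gives each multivariable invariant of $\gl_{N|M}$ defined in \cite{GP1} as a function of its complex parameters. This includes the Links--Gould invariants $LG^{N,M}$ for all $N$ and $M$. Up to normalization, the invariant $Q_{N|1}$ of \cite{RW} is the case $M=1$, $\lambda=\epsilon_1+\dots+\epsilon_N$.
\end{rmk}

We end with $\g=\osp_{2|2n}$, for $n\ge1$. Its space of weights has an orthogonal basis $\epsilon,\delta_1,\dots,\delta_n$, with $(\epsilon,\epsilon)=-1$ and $(\delta_j,\delta_j)=1$. The even roots are those of $\spp_{2n}$, and the positive odd roots are the $\epsilon\pm\delta_j$. Hence
\[
\rho=\rho_0-n\epsilon,\qquad\rho_0=\sum_j(n+1-j)\delta_j .
\]
For $a_1,\dots,a_p\in\CC$, color the $i$th component of $D_\star$ by the Kac module of highest weight $a_i\epsilon$, which has dimension $4^n$. Call the resulting scalar $Q_{2|2n}(D_\star;a_1,\dots,a_p)$. By Theorem~\ref{thm:marked}, it is a finite integer combination of powers $q^z=e^{\hbar z}$. It can therefore be evaluated at any complex $\hbar$.

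For $r\ge2$, let $\ADO_r(D_\star;\lambda_1,\dots,\lambda_p)$ be the scalar given by the $r$-dimensional modules of highest weights $\lambda_i$ over the unrolled quantum $\sll_2$ at $\zeta=e^{\mathrm i\pi/r}$. Up to framing and the modified dimension, it is the invariant of Akutsu, Deguchi and Ohtsuki \cite{ADO,GPT}.

\begin{thm}\label{thm:ado}
Let $(r,s)$ be $(2n+1,1)$ or $(n+1,2)$. For every $(1,1)$-tangle diagram $D_\star$ and all $a_1,\dots,a_p\in\CC$,
\[
Q_{2|2n}(D_\star;a_1,\dots,a_p)\Big|_{\hbar=-2\mathrm i\pi/(s^2r)}
=\ADO_r\Big(D_\star;\frac{2a_1}{s},\dots,\frac{2a_p}{s}\Big).
\]
\end{thm}

Note that $s(r-1)=2n$ in both cases. If every $a_i$ equals $n$, all the highest weights on the right equal $r-1$. By \cite{MM}, the right-hand side is then the $r$th Kashaev invariant, up to sign and framing. The proof needs one fact about $\spp_{2n}$ at the root of unity $\xi=e^{-2\mathrm i\pi/(s^2r)}$.

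\begin{lem}\label{lem:sp}
At $q=\xi$, the $U_q(\spp_{2n})$-invariant of any framed link is the product of the quantum dimensions of its colors.
\end{lem}

\begin{proof}
The specialized invariant is that of the Weyl modules over Lusztig's quantum group at $\xi$. Their classes are integer combinations of classes of tilting modules. By Lemma~\ref{lem:add}, it is enough to treat tilting colors. For these, the invariant can be computed in the semi-simple quotient of the category of tilting modules.

The order of $\xi^2$ is $sr$. By \cite{AP,Sa}, for $n\ge2$ the simple objects of the quotient are indexed by the dominant weights $\lambda$ with $(\lambda+\rho_0,\vartheta)<sr$, where $\vartheta=2\delta_1$ if $sr$ is even and $\vartheta=\delta_1+\delta_2$ if $sr$ is odd. These weights are $0$ alone if $s=2$, and $0$ and $\delta_1$ if $s=1$. For $n=1$, the usual alcove of $\sll_2$, with parameter $\xi^2$, gives the same lists.

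The case $s=2$ is now clear. If $s=1$, let $U$ be the object indexed by $\delta_1$. Its dimension is $\sum_{j=1}^n(\xi^{2j}+\xi^{-2j})=-1$ and its twist is $\xi^{2n+1}=1$. The object $U\otimes U$ contains $\mathbf 1$ once. It does not contain $U$, since its weights lie in the root lattice. So $U\otimes U\cong\mathbf 1$, and the braiding on it is the twist divided by the dimension, that is, $-1$. Changes of crossings and of framing therefore have no effect, and every link has the value of an unlink.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ado}]
Apply Theorem~\ref{thm:marked} to $\osp_{2|2n}$, using Proposition~\ref{prop:dict} with $J$ the set of even simple roots. On supercharacters,
\[
[H^J]=\prod_{j=1}^n(1-te^{-\epsilon-\delta_j})(1-te^{-\epsilon+\delta_j}).
\]
The Kac module of highest weight $a_i\epsilon$ has Hilbert series $e^{a_i\epsilon}[H^J]$ and top degree $2n$. So only states whose cores have degree zero contribute, and the $i$th core is colored by the even line of weight $a_i\epsilon$. The letter $w_k$ is the product of the line of weight $-k\epsilon$ with a virtual $\spp_{2n}$-module $X_k$, in which odd modules are counted negatively.

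Put $b_\gamma=a_i$ on the $i$th core and $b_\gamma=-k$ on a loop of degree $k$. Then $\alg{D_\sigma}$ is the product of
\begin{equation}\label{eq:central}
q^{-\sum_x\sgn(x)b_xb'_x-2n\sum_\gamma\rot(\gamma)b_\gamma}
\end{equation}
with the $\spp_{2n}$-invariant of the link formed by the loops, colored by the $X_k$. By Lemma~\ref{lem:sp}, the second factor specializes to the product of the numbers $d_k=\dim_\xi X_k$ over the loops. The quantum dimension is a ring homomorphism, so
\begin{equation}\label{eq:dims}
\Big(1-\sum_{k\ge1}d_kt^k\Big)^{-1}=\prod_{j=1}^n(1-\xi^{2j}t)(1-\xi^{-2j}t)=\frac{1-t^{sr}}{1-t^s}.
\end{equation}
Indeed, the $\xi^{\pm2j}$ are exactly the $sr$th roots of unity which are not $s$th roots of unity.

Now apply Theorem~\ref{thm:marked} to the unrolled quantum $\sll_2$. Here $H=\CC[F]/(F^r)$, and we place $F$, which has weight $-2$, in degree $s$. The modules are induced from lines and have top degree $s(r-1)=2n$. So the marked states are the same as before. By \eqref{eq:dims}, the $k$th letter is $d_k$ times the line of weight $-2k/s$. Thus every component $\gamma$, core or loop, has weight $\lambda_\gamma=2b_\gamma/s$. Finally, for $\hbar=-2\mathrm i\pi/(s^2r)$, $\lambda=2b/s$ and $\lambda'=2b'/s$, one has
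\[
q^{-bb'}=\zeta^{\lambda\lambda'/2}\qquad\text{and}\qquad q^{2nb}=\zeta^{(1-r)\lambda}.
\]
The right-hand sides are the braiding and the pivotal element for the unrolled quantum $\sll_2$. Hence \eqref{eq:central} specializes to the value of $D_\sigma$ colored by the lines of weights $\lambda_\gamma$. The two state sums agree term by term.
\end{proof}

\begin{rmk}
For $n=1$ one has $\osp_{2|2}\cong\sll_{2|1}$. With equal colors, the two cases of Theorem~\ref{thm:ado} are then known specializations of the Links--Gould polynomial: to the Alexander polynomial \cite{DIL}, and to the third ADO invariant \cite{GHKKST}. Relations of this kind for $\sll_{N|1}$ were conjectured by Geer and Patureau-Mirand \cite{GP2}.
\end{rmk}

\appendix

\section{Quantum supergroups, a braided approach}\label{sec:app}

This appendix recalls known results. Let $\g$ be one of the algebras of Section~\ref{sec:links}. Let $\Lambda$ be the dual of its Cartan subalgebra, with its invariant form. Fix simple roots $\alpha_i$, and write $\Phi^+_{\bar0}$ and $\Phi^+_{\bar1}$ for the even and odd positive roots. Let $2\rho$ be the sum of the even positive roots minus the sum of the odd ones. We work over $\Bbbk=\CC((\hbar))$, with $q^z=e^{\hbar z}$.

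The algebra $U_q(\g)$ is that of \cite{KT,Ya}. A \emph{weight module} is a $\Lambda$-graded supermodule on which $E_i$ and $F_i$ have degrees $\alpha_i$ and $-\alpha_i$, and $K_i$ acts on the weight $\mu$ by $q^{(\alpha_i,\mu)}$. Its \emph{supercharacter} $\sch$ is the generating function of the superdimensions of its weight spaces. Our conventions are
\[
[E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q-q^{-1}},\quad
\Delta E_i=E_i\otimes K_i+1\otimes E_i,\quad
\Delta F_i=F_i\otimes1+K_i^{-1}\otimes F_i .
\]
If $v$ is a highest weight vector of weight $\mu$ and $v'$ has weight $\mu'$, the braiding is
\begin{equation}\label{eq:diag}
v\otimes v'\longmapsto(-1)^{|v||v'|}q^{(\mu,\mu')}\,v'\otimes v .
\end{equation}
The pivotal element acts on the weight $\mu$ by $q^{(2\rho,\mu)}$, and a clockwise circle evaluates to its supertrace.

For a set $J$ of simple roots, let $\cC_J$ be the category of finite-dimensional weight modules over the Levi subalgebra with simple roots $J$. It has the braiding of this subalgebra and the pivotal element of $\g$. In particular, $\cC_\emptyset$ is the category of finite-dimensional $\Lambda$-graded super vector spaces, with the braiding \eqref{eq:diag} on all vectors.

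\begin{prop}[\cite{KT,Ya,Ma,Be}]\label{prop:dict}
There is a connected bialgebra $H^J$ in $\cC_J$ with
\[
\sch H^J=\frac{\prod_{\beta\in\Phi^+_{\bar1}\setminus\ZZ J}(1-e^{-\beta})}{\prod_{\beta\in\Phi^+_{\bar0}\setminus\ZZ J}(1-e^{-\beta})},
\]
in which the degree of the weight $-\sum k_i\alpha_i$ is $\sum_{\alpha_i\notin J}k_i$. Every finite-dimensional weight module over $U_q(\g)$, graded in the same way up to a shift on each coset of the root lattice, is a Yetter--Drinfeld module over $H^J$. The braiding of $U_q(\g)$-modules is the map $\Psi$ of \eqref{eq:Psi}, and their duality maps are those of $\cC_J$.
\end{prop}

For $J=\emptyset$, the bialgebra is the subalgebra $U_q^-$ generated by the $F_i$, which are primitive in the braided sense. Its supercharacter is given by the Poincar\'e--Birkhoff--Witt theorem. The rest is the quantum double construction of the $R$-matrix \cite{KT,Ya}, in the braided form of \cite{Ma}. The coaction begins
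\[
\coa(v)=1\otimes v+(q-q^{-1})\sum_iF_i\otimes K_i^{-1}E_iv+\cdots,
\]
and the part of \eqref{eq:YD} in which $F_j$ acts and $F_i$ is split off is the relation for $[E_i,F_j]$. For general $J$, the bialgebra $H^J$ consists of the coinvariants of the projection of $U_q^-$ onto the negative part of the Levi subalgebra. The statement then follows from the transitivity of Yetter--Drinfeld modules under bosonization \cite[Section 4]{Be}.

The same description holds for the unrolled quantum $\sll_2$ at $\zeta=e^{\mathrm i\pi/r}$, whose ribbon structure is given in \cite{GPT}. There $\Bbbk=\CC$, and $\cC$ is the category of finite-dimensional $\CC$-graded vector spaces. Its braiding is $\zeta^{\lambda\lambda'/2}$ times the flip, and its pivotal element acts on the weight $\lambda$ by $\zeta^{(1-r)\lambda}$. The bialgebra is $\CC[F]/(F^r)$, with $F$ primitive of weight $-2$. The $r$-dimensional module of highest weight $\lambda$ is induced from the line of weight $\lambda$.

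\end{document}
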